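\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\xx}{\mathfrak{x}}
\newcommand{\yy}{\mathfrak{y}}
\newcommand{\cover}[1]{\widetilde{#1}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Exceptional representations of covers of $GSpin(2n+1)$]{Covers of odd general spin groups and the unipotent class of their exceptional representations}
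\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the unipotent class attached to the exceptional (theta) representations of the $r$-fold cover of $GSpin_{2n+1}$. The result holds for all $r$ and $n$, over every $p$-adic field and every number field containing the $r$-th roots of unity. The class is the largest one with no Jordan block of size greater than $r$. Locally we impose no condition on $p$, which may divide $r$. Globally we prove that this class carries a nonzero Fourier coefficient. The local vanishing rests on a bound for cuspidal reducibility points, obtained from the denominators of formal degrees.
\end{abstract}
\maketitle

Let $n,r\geq1$, and let $F$ be a $p$-adic field or a number field containing $r$ distinct $r$-th roots of unity. The split group $G_n=GSpin_{2n+1}$ is a Levi subgroup of $Spin_{2n+3}$, so it inherits an $r$-fold cover $\cover{G}_n$ from the cover of Matsumoto \cite{Mat}. An exceptional representation $\Theta$ of $\cover{G}_n$ is the analog of the trivial representation. Locally it is a Langlands quotient of a principal series, and globally it is a residue of a Borel Eisenstein series. To use $\Theta$ in a lift or in a Rankin--Selberg integral, one has to know which of its Fourier coefficients vanish and which do not.

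Unipotent classes of $G_n$ are labeled by the partitions of $N=2n+1$ in which even parts have even multiplicity. Among those with no part greater than $r$ there is a largest one, which we denote by $\Orb_{N,r}$. If $r_0$ is the largest odd integer not exceeding $r$, and $N=2rA+N'$ with $0<N'<2r$, then
\[
\Orb_{N,r}=\begin{cases}(r^{2A},N')&N'\leq r_0,\\ (r^{2A},r_0,N'-r_0-1,1)&N'>r_0.\end{cases}
\]
To each class $\Orb$ one attaches a unipotent subgroup $V_{\Orb}$ and a set of generic characters of it (see Section~\ref{sub:classes}).

\begin{theorem}\label{thm:local}
Let $F$ be $p$-adic, of arbitrary residual characteristic, and let $\Theta$ be an exceptional representation of $\cover{G}_n(F)$.
\begin{enumerate}[leftmargin=*]
\item Unless $\Orb\leq\Orb_{2n+1,r}$, the twisted Jacquet module of $\Theta$ with respect to $V_{\Orb}$ and any generic character vanishes.
\item For $\Orb=\Orb_{2n+1,r}$ this module is nonzero for some generic character.
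\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:global}
Let $F$ be a number field and let $\Theta$ be an exceptional representation of $\cover{G}_n(\A)$.
\begin{enumerate}[leftmargin=*]
\item Unless $\Orb\leq\Orb_{2n+1,r}$, every Fourier coefficient attached to $\Orb$ and a generic character is zero on $\Theta$.
\item For $\Orb=\Orb_{2n+1,r}$ some such coefficient is nonzero on $\Theta$.
\end{enumerate}
\end{theorem}

The proofs use only the restriction of $\Theta$ to the cover of $Spin_{2n+1}$. They therefore apply to all Brylinski--Deligne covers \cite{BD} of $GSpin_{2n+1}$, $Spin_{2n+1}$ and $SO_{2n+1}$, with $r$ the order of the cover along a long root.

For $r=2$ the class is $(2^n1)$ or $(2^{n-1}1^3)$. This case was studied by Bump, Friedberg and Ginzburg \cite{BFG} for $SO_{2n+1}$, and by Kaplan \cite{Kap} for $G_n$. The main results of \cite{Kap} on smallness are the first part of Theorem~\ref{thm:local} for $r=2$ and $p$ odd, and its global consequence; for the input needed at $p=2$ see \cite{Kap2}. For covers of $GL_n$, introduced by Kazhdan and Patterson \cite{KP}, the class was found by Cai \cite{Cai} and by Savin (unpublished). Friedberg and Ginzburg \cite{FG1,FG2} conjectured the answer for odd covers of symplectic groups and proved it in several cases.

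Gao and Tsai \cite{GT} proposed a formula for all tame covers of split groups, which was made explicit in \cite{GLT}. Karasiewicz, Okada and Wang \cite{KOW} proved their formula for the class when $p\nmid r$ and $p$ is large in terms of the root datum and the ramification of $F$. See also \cite{GW}, where $p$ is again large. Thus Theorem~\ref{thm:local} was known for large $p$, and the first part of Theorem~\ref{thm:global} follows from that case. What is new here is the local theorem for all the remaining $p$, including the wild covers, and the global non-vanishing for every $r$. The latter does not follow from local information.

Both theorems are proved by following the exponents of $\Theta$ through a Bessel descent. This idea comes from the descent method of Ginzburg, Rallis and Soudry \cite{GRS} and its use for theta representations in \cite{FG1,FG2}. If an expected coefficient were zero, some descent of $\Theta$ to a group of rank one would have a single exponent, and the value of this exponent turns out to be impossible. If a coefficient which is too large were nonzero, we would obtain a cuspidal representation of a smaller group with a large reducibility point. No classification of cuspidal representations is available for wild covers, and we exclude this possibility by the following result.

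\begin{theorem}\label{thm:bound}
Let $F$ be $p$-adic. Let $W_0$ be a quadratic space of even dimension $j\geq2$ which is not the hyperbolic plane $\HH$. Let $M$ be the Levi subgroup of $Spin(W_0\oplus\HH)$ preserving the two isotropic lines of $\HH$, and let $\epsilon$ be the character by which $M$ acts on one of them. If $\rho$ is an irreducible unitary genuine cuspidal representation of $\cover{M}$, then the representation induced from $\rho|\epsilon|^{a/r}$ is irreducible for every integer $a>j/2$.
\end{theorem}

Reducibility would give an infinite sequence of generalized Steinberg representations. Their formal degrees are residues of Plancherel measures, as in the work of Heiermann \cite{H1}. They are also Euler characteristics, as in the work of Schneider and Stuhler \cite{SS}. For suitable large primes, the first description produces a denominator which the second forbids.

We make no claim for other root systems. In particular, the conjecture of \cite{FG2} for symplectic groups is not settled here. In that case the exponent in the last step can be the reducibility point itself, where Lemma~\ref{lem:rankone} does not apply.

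\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

\subsection{The groups}
Let $V_N$ be a split quadratic space of odd dimension $N=2n+1$, with $V_{N+2}=V_N\oplus\HH$. The derived group of $G_n$ is $Spin(V_N)$. Its simple coroots are $\epsilon_i^\vee-\epsilon_{i+1}^\vee$ ($i<n$) and $2\epsilon_n^\vee$. For a quadratic space $V$ we identify $\mathfrak{so}(V)$ with $\wedge^2V$. If $E\subset V$ is totally isotropic, $U_E(V)$ is the unipotent radical of its stabilizer.

Over a $p$-adic field, $\varpi$ is a uniformizer and $q$ is the size of the residue field. Parabolic induction is normalized. The Jacquet module along a unipotent radical $U$ is denoted by $\pi_U$, and its normalized version by $j_U(\pi)$.

\subsection{The cover}
The Matsumoto covers of the groups $Spin(V_N)$ are compatible with the inclusions $V_N\subset V_{N+2}$. Every subgroup is given the restricted cover. This includes $SL_k$, as a factor of a Levi subgroup, and $Spin(W)$ for a nondegenerate subspace $W$. Every quadratic space occurs as such a subspace. Genuine representations are taken with respect to a fixed faithful character of $\mu_r$. Unipotent subgroups are identified with their canonical lifts.

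Put $r'=r/\gcd(r,2)$. Set $r_\alpha=r$ for a long root $\alpha$ and $r_\alpha=r'$ for a short root, and let $\cover{\alpha}^\vee(x)$ be the standard lift of $\alpha^\vee(x)$. Along $\alpha$, a genuine representation restricts to a genuine representation of the $r_\alpha$-fold cover of $SL_2$. The same holds with degree $r'$ for $Spin(W)\cong SL_2$, if $W$ is isotropic of dimension $3$ \cite{BD}. If $\alpha$ is long and $m$ acts on the root groups of $\pm\alpha$ by scalars $\alpha(m)^{\pm1}$, then
\begin{equation}\label{eq:comm}
[\cover{\alpha}^\vee(u),m]=(u,\alpha(m))_r^{\pm1}.
\end{equation}

For a cocharacter $y$ of a split torus, let $y^\sharp(x)$ be the $2r$-th power of any lift of $y(x)$. It is multiplicative in $x$ and in $y$, and compatible with conjugation. If $y$ is central in a Levi subgroup $M$, then $y^\sharp(x)$ is central in $\cover{M}$. Also $(\alpha^\vee)^\sharp(x)=\cover{\alpha}^\vee(x^{2r})$.

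\subsection{Regular induced representations}\label{sub:regular}
Here $F$ is $p$-adic. For a maximal Levi subgroup, $\mu^{-1}$ denotes the scalar given by the composition of the two standard intertwining operators \cite{Wal,Li2}. We use the following facts, all valid for covers and for all $p$.

\begin{enumerate}[leftmargin=*,label=(R\arabic*)]
\item (\cite{FS,H2}) Let $\rho$ be an irreducible genuine cuspidal representation of a maximal Levi subgroup. If $\rho$ is not unitary modulo characters of the whole group, it induces reducibly exactly when $\mu$ has a pole at $\rho$. If $\mu(\rho)=0$, then $\rho$ is fixed by a nontrivial Weyl element. On the unramified twists of $\rho$, in a suitable coordinate $\xi$ for which the unitary twists have $|\xi|=1$,
\[
\mu=c\,\frac{(1-\xi)(1-\xi^{-1})}{(1-Q_1\xi)(1-Q_1\xi^{-1})}\cdot\frac{(1+\xi)(1+\xi^{-1})}{(1+Q_2\xi)(1+Q_2\xi^{-1})},\qquad c>0,\quad Q_1,Q_2\geq1.
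\]
\item (\cite{KP} Section~I.2, \cite{Tang}) For the $r_\alpha$-fold cover of $SL_2$, let $\cover{\alpha}^\vee(x^{r_\alpha})$ act on $\rho$ by $\omega(x)$. If $\omega$ is ramified, $\mu$ is constant. Otherwise $\mu=\mu_A(\omega(\varpi))$, where
\[
\mu_A(z)=c_A\frac{(1-z)(1-z^{-1})}{(1-qz)(1-qz^{-1})},\qquad c_A>0.
\]
In particular, a non-unitary $\rho$ induces reducibly if and only if $\omega=|\cdot|^{\pm1}$.
\item (Rodier's theorem, in the form of \cite{Luo}) Let $\rho$ be an irreducible regular genuine cuspidal representation of a Levi subgroup in which every relative root gives a reflection. Suppose the rank one inductions are reducible precisely for the simple roots and their negatives. Then $\Ind\rho$ is multiplicity free, and its constituents correspond to the connected components of the complement of the simple walls. The Jacquet module of a constituent is the sum of the $w\rho$, over the chambers $w$ in its component. In particular, the irreducible subrepresentation has Jacquet module $\rho$, and the irreducible quotient has Jacquet module $w_0\rho$.
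\end{enumerate}

\subsection{Exceptional representations}\label{sub:exceptional}
Let $H$ be $G_n$, or the derived group of a standard Levi subgroup of $Spin(V_N)$, or a product of some of the simple factors of the latter. Let $N_H$ be its standard maximal unipotent subgroup. A genuine character $\chi$ of the center of the covering torus is called exceptional if $\chi(\cover{\alpha}^\vee(x^{r_\alpha}))=|x|$ for all simple roots $\alpha$. For $r=2$ this is the definition of \cite{Kap}. Define $\nu$ on the coroot lattice by $\langle\nu,\alpha^\vee\rangle=1/r_\alpha$ for simple $\alpha$. For $SL_k$ it is the half sum of the positive roots divided by $r$. For $Spin(V_N)$,
\begin{equation}\label{eq:nu}
\nu_1(N):=\langle\nu,\epsilon_1^\vee\rangle=\frac12+\frac{N-r_0-2}{2r}.
\end{equation}

Over a $p$-adic field, an exceptional representation $\Theta$ is the irreducible quotient of the principal series attached to an exceptional $\chi$. By (R2) and (R3), $j_{N_H}(\Theta)$ is irreducible, with central character $w_0\chi$. Hence the Jacquet module of $\Theta$ along any standard parabolic subgroup is irreducible. Its restriction to a simple factor of the Levi subgroup is a finite sum of exceptional representations. When $H$ is simply connected, every exceptional representation of such a factor occurs in this way for some $\Theta$, as one sees by extending the representation of the torus. An exceptional representation of $\cover{G}_n$ restricts to a finite sum of exceptional representations of $\cover{Spin}(V_N)$.

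Over a number field, $\chi$ is assumed trivial on rational points, and $\Theta$ is the multi-residue at $\chi$ of the Borel Eisenstein series. By the Gindikin--Karpelevich formula \cite{Gao}, only $w_0$ contributes to the constant term of this residue. So $\Theta$ is concentrated on the Borel subgroup, its constant term is nonzero and transforms by $w_0\chi$, and $\Theta\cong\otimes'_v\Theta_v$. See \cite{KP} (Section~II.1) and \cite{Kap} (Section~3).

It is convenient to treat the two settings together. A \emph{module} for $H$ is a smooth genuine representation of $\cover{H}(F)$ in the $p$-adic case. In the global case it is a right invariant space of smooth genuine functions of uniform moderate growth on $H(F)\backslash\cover{H}(\A)$. Globally, $\pi_U$ is the space of constant terms, and it becomes a module for a subgroup of the Levi subgroup by restriction of functions. When we say that an element acts on such a space by a scalar, we refer to left translation.

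Let $H$ be simply connected. A module $\pi$ is of \emph{exceptional type} if $\pi_{N_H}\neq0$ and, for every standard parabolic subgroup $MU$ and every cocharacter $y$ of the center of $M$,
\begin{equation}\label{eq:type}
y^\sharp(x)\ \text{ acts on }\ j_U(\pi)\ \text{ by }\ |x|^{-2r\langle\nu,y\rangle}.
\end{equation}
Exceptional representations are of exceptional type. Locally this follows from the irreducibility of $j_U(\Theta)$. Globally it holds because a constant term of a form in $\Theta$ is determined by its further constant term along the Borel subgroup. If $\pi$ is of exceptional type, then so is the restriction of $\pi_U$ to a product of simple factors of $M$.

\subsection{Unipotent classes and their coefficients}\label{sub:classes}
Fix a nontrivial character $\psi$ of $F$, or of $F\backslash\A$, and an invariant form on the Lie algebra $\g$ of $H$. Let $S\in\g(F)$ be semisimple with integer eigenvalues, and let $f\in\g(F)$ satisfy $[S,f]=-2f$. Put $N_S=\exp(\g_{\geq2})$ and $\psi_f(\exp X)=\psi(\langle f,X\rangle)$. We write $\pi_{S,f}$ for the twisted Jacquet module of $\pi$ with respect to $(N_S,\psi_f)$, or for the space of the corresponding Fourier coefficients.

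Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple with $f$ in the class $\Orb$. Then $N_h$ is the group $V_\Orb$, and the characters $\psi_f$ so obtained are its generic characters. We say that $\pi$ \emph{supports} $f$, and also $\Orb$, if $\pi_{h,f}\neq0$. A module is \emph{generic} if it supports the regular class. We need two general results.

\begin{enumerate}[leftmargin=*,label=(W\arabic*)]
\item (\cite{GGS1} Theorems~A and C; for covers see \cite{GGS2}) Suppose that $\pi_{S,f}\neq0$ and that the form $\langle f,[\cdot,\cdot]\rangle$ is nondegenerate on $\g_1$. Then $\pi$ supports $f$. In the $p$-adic case $\pi$ also supports each element in the closure of the orbit of $f$ under the centralizer of $S$.
\item (\cite{MW1,Var}; for covers see \cite{Pat}) Let $\pi$ be a finite length representation of a cover of a reductive $p$-adic group. The maximal rational orbits supported by $\pi$ are the maximal orbits in its character expansion, and their coefficients are positive. If $f$ lies in one of them, then $\pi_{S,f}\neq0$ for every $S$ as above.
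\end{enumerate}
Adding to $h$ a large central element of a Levi subgroup, we see from (W1) that $\pi$ supports every $f$ supported by some $\pi_U$.

\subsection{Exchange of roots}\label{sub:exchange}
Let $S$ and $f$ be as above, and let $\xx,\yy\subset\g_1$ be isotropic subspaces in duality under $\langle f,[\cdot,\cdot]\rangle$. Let $C$ be $N_S$, possibly enlarged by a subspace of the radical of this form on $\g_1$. Put $X=\exp\xx$ and $Y=\exp\yy$, and extend $\psi_f$ trivially to $CX$ and to $CY$. The coefficients along $CX$ and $CY$ vanish simultaneously, and globally
\[
\varphi_{CY}(g)=\int_{Y(\A)}\varphi_{CX}(ug)\,du.
\]
This is Lemma~7.1 and Corollary~7.1 of \cite{GRS}, which involve only unipotent groups. Locally, by the Stone--von Neumann theorem, the module for $CY$ is isomorphic to the module for $CX$ twisted by $|\det\mathrm{Ad}|_{\yy}|$. The isomorphism is equivariant for any group preserving the data. In both settings, if an element preserving the data acts on one side by a scalar, it does so on the other, with this twist.

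The next lemma is a form of the tower property of \cite{GRS}. We prove it by the deformation method of \cite{GGS1}.

\begin{lemma}\label{lem:tower}
Let $V=V_N=B\oplus W$ be an orthogonal decomposition. Let $(e,h,f)$ be a triple in $\mathfrak{so}(B)$, such that $f$ has Jordan blocks of distinct odd sizes $k_1,\ldots,k_d$ on $B$. Write $W=E\oplus W'\oplus E^*$, where $E\neq0$ and $E^*$ are totally isotropic and in duality. Let $\pi$ be a module for $Spin(V)$ which supports none of the classes
\[
(k_1,\ldots,k_i+2,\ldots,k_d,1^{\dim W-2}),\qquad 1\leq i\leq d.
\]
\begin{enumerate}[leftmargin=*]
\item The spaces $(\pi_{h,f})_{U_E(W)}$ and $(\pi_{U_E(V)})_{h,f}$ vanish simultaneously. In the $p$-adic case they are isomorphic as representations of $\cover{Spin}(W')$.
\item Assume that $\dim E=1$ and $\pi$ is of exceptional type. Let $y$ be the cocharacter acting by $x^2$ on $E$, by $x^{-2}$ on $E^*$ and trivially on $B\oplus W'$. Then $y^\sharp(x)$ acts on $j_{U_E(W)}(\pi_{h,f})$ by $|x|^{4rs}$, where $s=d/2-\nu_1(N)$.
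\end{enumerate}
\end{lemma}
\begin{proof}
Let $I\in\mathfrak{so}(W)$ act by $1$, $0$, $-1$ on $E$, $W'$, $E^*$, and put $S_t=h+tI$. Denote by $B_t$ the $t$-eigenspace of $h$ in $B$. For even $t\geq0$ let
\[
\yy_t=E^*\wedge B_{t+2},\qquad \xx_t=E\wedge eB_{-t-2},\qquad \xx_t^0=E\wedge(B_{-t}\cap\ker f).
\]
These spaces have weight $1$ for $S_{t+1}$. The first two are isotropic and in duality, and the third lies in the radical. For $t>0$, with $C_t=N_{S_{t+1}}$, we have
\[
N_{S_t}=C_t\exp(\yy_t),\qquad N_{S_{t+2}}=C_t\exp(\xx_t+\xx_t^0).
\]
The same holds for $t=0$ if we replace $N_{S_0}$ by $N_hU_E(W)$ and take $C_0=N_{S_1}\exp(E\wedge W')$. Note that $E\wedge W'$ also lies in the radical.

Exchange $\yy_t$ with $\xx_t$, and then expand along $\xx_t^0$. This space is zero unless $t+1=k_i$ for some $i$. In that case a nontrivial character of it contributes $\pi_{S_{t+2},f+u\wedge b}$, where $0\neq u\in E^*$ and $b$ is a highest weight vector of the $i$-th block. The element $f+u\wedge b$ has the Jordan type of $f$ with this block lengthened by $2$. So the contribution vanishes, by (W1) and the assumption. Only $\pi_{S_{t+2},f}$ remains, and we continue with $t+2$. For large $t$ we reach $(\pi_{U_E(V)})_{h,f}$. This proves the first part.

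If $\dim E=1$, the spaces $\yy_t$ have total dimension $\sum_i(k_i-1)/2$, and $y(x)$ acts on them by $x^{-2}$. By \eqref{eq:type}, the unnormalized action of $y^\sharp(x)$ is $|x|^{4r}$ raised to the power
\[
\frac{N-2}{2}-\nu_1(N)-\sum_i\frac{k_i-1}{2}=\frac{\dim W-2}{2}+\frac d2-\nu_1(N).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:plane}
Let $\pi$ be a module of exceptional type for $Spin(V_N)$, $N\geq3$. Let $E$ be an isotropic line, and suppose that $\pi_{U_E(V_N)}$ is generic for $Spin(V_{N-2})$. If $N\neq r_0+2$, then $\pi$ is generic.
\end{lemma}
\begin{proof}
Suppose not, and apply Lemma~\ref{lem:tower} with $B=V_{N-2}$, $d=1$ and $W=\HH$. The group $U_E(W)$ is trivial. Hence $\pi_{h,f}\neq0$, and $y^\sharp(x)$ acts on it by $|x|^{4rs}$ with $s=1/2-\nu_1(N)$. Take the element of $SO(V_N)(F)$ which is $-1$ on $B$ and a reflection on $W$. The reflection can be chosen so that this element has trivial spinor norm, and then it lifts to $Spin(V_N)(F)$. It fixes $h$ and $f$ and inverts $y$. Therefore $s=0$, and $N=r_0+2$ by \eqref{eq:nu}.
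\end{proof}

\begin{lemma}\label{lem:SL}
Let $\pi$ be a module of exceptional type for $SL_k$, $k\geq2$. Suppose that its Jacquet module along the parabolic subgroup of type $(1,k-1)$ is generic for $SL_{k-1}$. If $k\neq r+1$, then $\pi$ is generic. In particular, for $k\leq r$ every module of exceptional type is generic.
\end{lemma}
\begin{proof}
Write $F^k=E\oplus B$ with $\dim E=1$. Let $f$ be a regular nilpotent element of $\mathfrak{sl}(B)$ supported by the given Jacquet module. Let $I$ be the traceless part of the projection onto $E$, and put $S_t=h+tI$ for $t\equiv k\pmod 2$. In passing from $N_{S_t}$ to $N_{S_{t+2}}$ one removes $\mathrm{Hom}(E,B_{t+2})$ and adds $\mathrm{Hom}(B_t,E)$. For $-k<t<k-2$ these are two lines in duality, so this is an exchange of roots. For $t=-k$ and $t=k-2$ only one of the two is nonzero, and its nontrivial characters give coefficients of regular nilpotent elements.

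Suppose that $\pi$ is not generic. Then $\pi_{S_{-k},f}$ is obtained from the nonzero space $\pi_{S_k,f}$ by $k-2$ exchanges. These two spaces factor through the Jacquet modules along two opposite maximal parabolic subgroups. By \eqref{eq:type}, their unnormalized exponents in the direction of $I$ are $-\kappa$ and $\kappa$ respectively, where $\kappa=\frac{k-1}{2}(1-\frac1r)$. Hence $-\kappa=\kappa-(k-2)$, that is, $k=r+1$. The last assertion follows by induction on $k$.
\end{proof}

\section{Local theory}

\subsection{Cuspidal reducibility points}
In this section we prove Theorem~\ref{thm:bound}. Suppose that $\rho_1=\rho|\epsilon|^{a/r}$ induces reducibly, for some integer $a\geq j/2+1$. Note that $a\geq2$.

Let $H_i=Spin(W_0\oplus\HH^i)$. Let $M_i<H_i$ be the Levi subgroup preserving the isotropic lines of the $i$ planes, with corresponding characters $\epsilon_1=\epsilon,\epsilon_2,\ldots,\epsilon_i$. The relative root system of $M_i$ is of type $B_i$, and each root gives a reflection. We take $\epsilon_1$ and $\alpha_b=\epsilon_b-\epsilon_{b-1}$ ($2\leq b\leq i$) as the simple roots.

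The subgroup $\cover{\alpha}_i^\vee(F^{*r})$ is central in $\cover{M}_i$. It meets $\cover{M}_{i-1}$ trivially, and the product of the two has finite index. So we can choose, inductively, an irreducible genuine cuspidal representation $\rho_i$ of $\cover{M}_i$ which contains $\rho_{i-1}$ and on which $\cover{\alpha}_i^\vee(x^r)$ acts by $|x|$. Then
\[
\rho_i=\rho_i^u\prod_{b=1}^i|\epsilon_b|^{w_b/r},\qquad w_b=a+b-1,
\]
with $\rho_i^u$ unitary.

We normalize all Haar measures so that open pro-$p$ subgroups have volume in $p^{\Z}$. We write $\doteq$ for equality up to a nonzero rational factor involving only primes dividing $2pr(q-1)$.

\begin{claim}\label{claim:mu}
There are $c_B>0$ and $Q\geq1$, independent of $i$, with the following property. At the twist $\rho_i^u\prod_b|\epsilon_b|^{s_b}$, with $z_b=q^{-rs_b}$, the rank one $\mu$-function of $\epsilon_b\pm\epsilon_{b'}$ is $\mu_A(z_bz_{b'}^{\pm1})$. The $\mu$-function of $\epsilon_b$ is $\mu_B(z_b)$, where
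\[
\mu_B(z)=c_B\frac{(1-z)(1-z^{-1})}{(1-q^az)(1-q^az^{-1})}\cdot\frac{(1+z)(1+z^{-1})}{(1+Qz)(1+Qz^{-1})}.
\]
\end{claim}
\begin{proof}
The intertwining operators of $\alpha_b$ are computed in $SL_2$, and those of $\epsilon_1$ are computed in $H_1$. In particular the $\mu$-function of $\epsilon_1$ does not depend on $i$. By (R2), the $\mu$-function of $\alpha_b$ vanishes at $\rho_i^u$. The $\mu$-function of $\epsilon_1$ has a pole at $\rho_i$, so by (R1) it also vanishes at $\rho_i^u$. Thus $\rho_i^u$ is fixed by the whole relative Weyl group. This gives the assertion for the long roots, and reduces the short roots to $\epsilon_1$.

Take $i=2$. Choose $u$ such that $(u,\cdot)_r$ is unramified of order $r$. By \eqref{eq:comm}, $\rho_2^u$ is isomorphic to its twist by $(u,\epsilon_2/\epsilon_1)_r$. Hence the $\mu$-function of $\epsilon_1$ is a rational function of $z_1$. At a zero of this function the representation is fixed by the reflection in $\epsilon_1$. This reflection interchanges the lifts of the coroots of $\epsilon_2-\epsilon_1$ and $\epsilon_2+\epsilon_1$, evaluated at $\varpi^r$. These act by $z_2z_1^{-1}$ and $z_2z_1$, so $z_1=\pm1$.

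By (R1) the zeros are double. Each is accompanied by one pair of simple poles on its ray, and there are no other zeros or poles, even at $0$ and $\infty$. Since there is a pole at $z_1=q^{-a}$, the formula follows.
\end{proof}

By Claim~\ref{claim:mu}, the regular representation $\rho_i$ satisfies the hypothesis of (R3). Let $\St_i$ be the irreducible subrepresentation of $\Ind\rho_i$. Its Jacquet module is $\rho_i$. By Casselman's criterion it is square-integrable, and no other constituent is. Let $d_i$ be its formal degree.

\begin{claim}\label{claim:denominator}
The number $d_i\prod_{k=1}^{j+2i}(q^k-1)$ belongs to $\Z[1/2pr]$.
\end{claim}
\begin{proof}
We use the resolution of \cite{SS} (Theorem~II.3.1), which exists on the cover for the following reason. On a conjugation invariant neighborhood of $1$, the map sending $g$ to the $r$-th power of a lift of $g^{1/r}$ is a canonical section. For large level, it lifts the congruence subgroups that \cite{SS} attaches to the facets of the building. The lifts are compatible with conjugation, with inclusions, and with the factorizations into root subgroups. Their idempotents therefore satisfy the same relations as in the linear group, and the proof of exactness in \cite{MS} uses only these relations.

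Thus $\St_i$ has a finite resolution by finite sums of representations compactly induced from finite-dimensional representations of compact open subgroups. The corresponding Euler--Poincar\'e function $\phi$ satisfies
\[
\tr\pi(\phi)=\sum_k(-1)^k\dim\Ext^k(\St_i,\pi),
\]
and $\phi(1)$ is an integer combination of reciprocals of volumes of compact open subgroups. Such a subgroup preserves a lattice in $W_0\oplus\HH^i$. So its volume, up to a power of $p$, divides $2r\prod_{k\leq j+2i}(q^k-1)$. It remains to show that $\phi(1)=d_i$.

The trace of $\phi$ vanishes on irreducible representations whose cuspidal support differs from that of $\St_i$. In particular it vanishes on the other discrete series. It also vanishes on the generic member of each properly induced family, and hence on the whole family. By the Plancherel formula \cite{Li2}, $\phi(1)=d_i\tr\St_i(\phi)$.

For a standard Levi subgroup $L\supset M_i$, let $\tau_L$ be the irreducible subrepresentation of the representation of $\cover{L}$ induced from $w_0\rho_i$. By (R3), the inclusion-exclusion complex of the submodules $\Ind\tau_L\subset\Ind w_0\rho_i$ is a resolution of $\St_i$. It has length $i$ and its last term is $\tau_{H_i}$. If $L\neq H_i$, then $\Ext^*(\St_i,\Ind\tau_L)=0$ by Frobenius reciprocity. Indeed, the central characters of $\tau_L$ and of the Jacquet module of $\St_i$ have opposite nonzero real parts. Hence $\Ext^k(\St_i,\St_i)\cong\Ext^{k+i}(\St_i,\tau_{H_i})$. This is zero for $k>0$, because $\St_i$ has projective dimension $i$ \cite{FP}. So $\tr\St_i(\phi)=1$.
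\end{proof}

\begin{claim}\label{claim:residue}
For $i\geq2$,
\[
d_i\doteq d_{i-1}\Res_{z=1}\Big(\mu_B(q^{-w_i}z)\prod_{b<i}\mu_A(q^{w_b-w_i}z)\mu_A(q^{-w_b-w_i}z)\Big).
\]
\end{claim}
\begin{proof}
Let $LU$ be the standard maximal parabolic subgroup of $H_i$ whose Levi part has derived group $H_{i-1}$. The representation $\delta=j_U(\St_i)$ is irreducible and essentially square-integrable. Its unramified twists $\delta|\epsilon_i|^s$ form a torus. Choose a coordinate $\xi$ on it, proportional to $q^{-ms}$, such that the unitary twists have $|\xi|=1$. Here $m$ is a positive divisor of $4r$. The point $\delta$ has coordinate $\xi_0$ with $|\xi_0|<1$. By the product formula for $\mu$ and Claim~\ref{claim:mu}, $\mu(\delta|\epsilon_i|^s)$ is the function in the statement, with $z=q^{-rs}$. It has a simple pole at $s=0$.

Let $d(\delta)$ be the mass of the circle $|\xi|=1$ for the Plancherel measure of $\cover{L}$. Put $y=2\epsilon_i^\vee$. The subgroup $\cover{H}_{i-1}\,y^\sharp(F^*)$ is normal in $\cover{L}$, and the quotient is abelian of order dividing a power of $2r$. The restriction of $\delta$ to $\cover{H}_{i-1}$ is a sum of conjugates of $\St_{i-1}$, whose number divides this order. Hence $d(\delta)\doteq d_{i-1}$.

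Let $g(\xi)$ be a Laurent polynomial. By the trace Paley--Wiener theorem \cite{Li4}, there is a function $\phi\in C_c^\infty(\cover{L})$ with trace $g(\xi)$ on the twists of $\delta$. It has trace zero on all other essentially tempered irreducible representations, and on all properly induced ones. Let $\phi_k$ be its translate by the central element $y^\sharp(\varpi)^k$. This multiplies $g(\xi)$ by $\omega(\xi)^k$, where $\omega(\xi)$ is a constant times a positive power of $\xi$.

For large $k$, the support of $\phi_k$ strictly contracts $U$. Convolve $\phi_k$, times the appropriate modulus character, on both sides with the idempotent of a small subgroup $K$ having an Iwahori factorization. We obtain a function $f_k$ on $\cover{H}_i$ with $f_k(1)=0$ and
\[
\tr\pi(f_k)=\tr j_U(\pi)(\phi_k)
\]
for all admissible $\pi$. Indeed, as in \cite{Cas}, $f_k$ acts nilpotently on the kernel of the surjection $\pi^K\rightarrow j_U(\pi)^{K\cap L}$, and induces $\phi_k$ on the quotient.

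Apply the Plancherel formula \cite{Li2} to $f_k$. By the Geometric Lemma, a representation induced from a proper Levi subgroup not conjugate to $L$ contributes zero. For $L$ itself, the Plancherel density is $\mu$ times that of $\cover{L}$, up to a power of $p$ and the Weyl group factor. We get
\[
0=\sum_{\pi}d(\pi)\sum_{\xi}e(\pi,\xi)g(\xi)\omega(\xi)^k+\kappa\,d(\delta)\oint_{|\xi|=1}\mu(\xi)g(\xi)\omega(\xi)^k\frac{d\xi}{2\pi i\xi},\qquad\kappa\doteq1.
\]
Here $\pi$ runs over the discrete series, and $e(\pi,\xi)$ is the coefficient of the twist $\xi$ of $\delta$ in the expansion of $j_U(\pi)$ in standard modules. Only finitely many $e(\pi,\xi)$ are nonzero. By considering cuspidal supports, $e(\pi,\xi_0)$ is $1$ for $\pi=\St_i$ and $0$ otherwise.

Choose $g$ with $g(\xi_0)=1$, vanishing to high order at all the other points $\xi$ in the sum and at all the other poles of $\mu$ in $\C^*$. For large $k$ the integrand has no pole at $0$. We conclude that $d_i=-\kappa\,d(\delta)\Res_{\xi_0}(\mu\,d\xi/\xi)$.
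\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Put $W=w_i=a+i-1$. Since $j\leq2a-2$, we have
\begin{equation}\label{eq:dim}
j+2i\leq2W.
\end{equation}
The products of the factors $\mu_A$ in Claim~\ref{claim:residue} telescope. With a constant $c_0\neq0$ independent of $i$, we obtain
\begin{equation}\label{eq:degree}
d_i\doteq c_0c_B^ic_A^{i(i-1)}\frac{q^{W+a}-1}{q^i-1}\prod_{w=a+1}^{W}\frac{q^{2w-1}-1}{q^{2w}-1}\cdot\frac{(q^w-1)^2}{(q^{w+a}-1)(q^{w-a}-1)}\cdot\frac{(q^w+1)^2}{(q^w+Q)(Qq^w+1)}.
\end{equation}

The numbers $d_i$ are rational by Claim~\ref{claim:denominator}. Consider the $\Q$-algebra generated by $c_0,c_A,c_B,Q$, their inverses, and the inverses of $q^w+Q^{\pm1}$ for $0\leq w\leq a$. If $Q\neq1$, adjoin the inverse of $Q-1$ as well. This algebra is finitely generated, so it has a homomorphism to a number field. Such a homomorphism preserves all the identities \eqref{eq:degree}, once denominators are cleared. We may therefore assume that the constants are algebraic, and that the elements just inverted are nonzero.

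Let $\mathfrak l$ be a prime of this number field. Excluding finitely many primes, we assume that $2pr(q-1)$ and all the inverted elements are units at $\mathfrak l$. We also assume that the order $e$ of $q$ modulo $\mathfrak l$ exceeds $2a$. Let $v$ be the valuation at $\mathfrak l$. There are two cases.

\emph{The case $Q=1$.} The last fraction in \eqref{eq:degree} equals $1$. Infinitely many primes divide numbers of the form $q^w+1$, so we can choose $\mathfrak l$ with $e$ even. Take $W=e-1$ and put $v_0=v(q^e-1)>0$. The exponents $2w-1$ are odd, we have $w<e$, and $e<W+a<2e$. So all the factors in the numerator are units. The denominator contains $q^e-1$ twice, once as $q^{2w}-1$ and once as $q^{w+a}-1$. Hence $v(d_i)\leq-2v_0$. On the other hand $j+2i<2e$ by \eqref{eq:dim}, so Claim~\ref{claim:denominator} gives $v(d_i)\geq-v_0$. This is a contradiction.

\emph{The case $Q\neq1$.} An $S$-unit equation has only finitely many solutions, so infinitely many primes divide numbers of the form $q^w+Q$. Choose $\mathfrak l$ among them. Both $-Q$ and $-Q^{-1}$ are then powers of $q$ modulo $\mathfrak l$. So there is $0\leq W\leq e/2$ with $q^W\equiv-Q^{\pm1}$ for one of the signs. Our exclusions imply $W>a$ and $W\neq e/2$. Use \eqref{eq:degree} with this $W$. Each factor in the numerator divides some $q^k-1$ with $0<k\leq2W<e$, so it is a unit. The denominator is integral at $\mathfrak l$, and $(q^W+Q)(Qq^W+1)$ is divisible by $\mathfrak l$. Hence $v(d_i)<0$. But $j+2i<e$ by \eqref{eq:dim}, so $v(d_i)\geq0$ by Claim~\ref{claim:denominator}. This is again a contradiction.
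\end{proof}

\subsection{Vanishing results}
The field $F$ is still $p$-adic. We begin with $SL_k$. The following proposition is due to Kazhdan and Patterson when $p\nmid r$. The passage to other $p$ is a local-global argument in the spirit of Howe's theory of rank \cite{Howe}.

\begin{proposition}\label{prop:SLvanish}
If $k>r$, no exceptional representation of $\cover{SL}_k(F)$ is generic.
\end{proposition}
\begin{proof}
Suppose that one is generic. It occurs in the Jacquet module of an exceptional representation of $\cover{SL}_{k+1}(F)$, which is generic by Lemma~\ref{lem:SL}. Repeating this step, we may assume that $k$ is prime to $r$. The center of the covering torus is then generated by $\mu_r$ and the elements $\cover{\alpha}^\vee(x^r)$. So there is only one exceptional representation.

Realize $F$ as the completion, at a place $v$, of a number field $F'$ containing $\mu_r$. Let $\Theta'$ be a global exceptional representation of the $r$-fold cover of $GL_k$ over $F'$ (\cite{KP} Section~II.1), with the character of $\mu_r$ matching ours at $v$. By the uniqueness just noted, $\Theta'_v$ is generic. At almost all places the local component is not generic (\cite{KP} Section~I.3). So $\Theta'$ has no generic Whittaker coefficient.

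Let $P$ be the mirabolic subgroup. Since $\Theta'_v$ is generic, the lowest piece of its Bernstein--Zelevinsky filtration is a nonzero $\cover{P}(F)$-submodule. All degenerate Whittaker functionals vanish on this piece (\cite{KP} Section~I.5). Choose a nonzero pure tensor $\varphi\in\Theta'$ with $v$-component in it. By weak approximation, $\varphi(g)\neq0$ for some $g$ with trivial component at $v$.

Expand $\varphi$ along the columns of $P$. We find $\gamma\in P(F')$ and a character of the maximal unipotent subgroup, such that the corresponding coefficient of $\varphi$ is nonzero at $\gamma g$. By the choice of the $v$-component, this character is not degenerate. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:crude}
Let $\Theta$ be an exceptional representation of $\cover{Spin}(V_N)$. No class supported by $\Theta$ has a part greater than $2r+1$. In a maximal rational orbit supported by $\Theta$, no even part is greater than $r$.
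\end{lemma}
\begin{proof}
Let $f$ lie in a maximal orbit, and suppose it has an even part $k$. Then $f$ lies in a Levi subalgebra with a factor $\mathfrak{gl}_k$, and its component there is regular. Apply (W2), with $S$ the sum of $h$ and a large central element of this subalgebra. It follows that an exceptional representation of $\cover{SL}_k$ is generic. Hence $k\leq r$ by Proposition~\ref{prop:SLvanish}.

Next let $\tau$ be the normalized Jacquet module of $\Theta$ along the stabilizer $MU$ of a maximal isotropic subspace. The same argument shows that every orbit in the character expansion of $\tau$ has all its parts, in $\mathfrak{gl}_n$, at most $r$. Now $\Theta\subset\Ind\tau$. By the formula for an induced character, every orbit in the expansion of $\Ind\tau$ meets $\Orb+\mathrm{Lie}(U)$ for an orbit $\Orb$ of $M$ with this bound on its parts. An element $X$ of such a set preserves a flag in $V_N$ with three graded pieces, on which it is nilpotent of order at most $r$, $1$ and $r$. So $X^{2r+1}=0$. By (W2) and the exactness of twisted Jacquet functors, the same holds on every class supported by $\Theta$.
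\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}, first part]
We must show that an exceptional representation of $\cover{Spin}(V_N)$ supports no class with a part greater than $r$. Suppose it does. Then some maximal orbit has such a part $k$, and $k$ is odd by Lemma~\ref{lem:crude}. Let $f$ lie in this orbit, and split off one block of size $k$ as an orthogonal summand. The neutral element of the complementary summand generates a torus which centralizes $h$ and contracts $f$ to its component on the block. By (W1), the class $(k,1^{N-k})$ is supported.

Now let $k$ be the largest odd integer such that $(k,1^{N-k})$ is supported by some exceptional representation, for some $N$. It exists by Lemma~\ref{lem:crude}, and $k\geq r_0+2$. For this $k$ take $N$ minimal. Let $\Theta$ be an exceptional representation of $\cover{Spin}(V_N)$ which supports an element $f$ of this type. Write $V_N=B\oplus W_0$, where $B$ is the block of size $k$, and put $j=\dim W_0$, an even number. By the maximality of $k$, Lemma~\ref{lem:tower} applies, with this $B$ and $d=1$, to every exceptional representation of $\cover{Spin}(V_N)$ and of $\cover{Spin}(V_{N+2})$.

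Choose an exceptional representation $\Theta'$ of $\cover{Spin}(V_N\oplus\HH)$ whose Jacquet module contains $\Theta$. If $j=0$, then $\Theta'$ is generic by Lemma~\ref{lem:plane}, since $N+2\neq r_0+2$. This contradicts the maximality of $k$. So $j\geq2$.

Let $\Theta''$ be any exceptional representation of $\cover{Spin}(V_N)$. By the minimality of $N$ and Lemma~\ref{lem:tower}, $(\Theta''_{h,f})_{U_E(W_0)}=0$ for every nonzero totally isotropic $E\subset W_0$. Thus $\Theta''_{h,f}$ is a cuspidal representation of $\cover{Spin}(W_0)$. Taking $\Theta''=\Theta$, we also see that $W_0$ is not a hyperbolic plane.

Consider the representation $\pi=\Theta'_{h,f}$ of $\cover{Spin}(W_0\oplus\HH)$, and the parabolic subgroup $MU$ stabilizing an isotropic line of $\HH$. By Lemma~\ref{lem:tower}, $j_U(\pi)$ is nonzero and cuspidal, and $y^\sharp(x)$ acts on it by $|x|^{4rs}$. By \eqref{eq:nu},
\[
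s=\frac12-\nu_1(N+2)=-\frac ar,\qquad a=\frac{k-r_0+j}{2}.
\]
So $a$ is an integer greater than $j/2$.

The group $y^\sharp(F^*)$ is cocompact in the center of $M$, so $j_U(\pi)$ has an irreducible cuspidal quotient $\rho|\epsilon|^{-a/r}$, with $\rho$ unitary. Frobenius reciprocity gives a nonzero map $\pi\rightarrow\Ind(\rho|\epsilon|^{-a/r})$. The Jacquet module of its image has only the real exponent $-a/r$, while that of the induced representation also has the exponent $a/r$. Hence the induced representation is reducible. After conjugation by the Weyl element, this contradicts Theorem~\ref{thm:bound}.
\end{proof}

\subsection{Non-vanishing results}\label{sub:nonvanishing}
In this section $F$ is either $p$-adic or a number field. The two cases differ only in the proof of the next lemma.

\begin{lemma}\label{lem:rankone}
Let $\pi$ be a module for the $r'$-fold cover of $SL_2$. In the global case assume that $F$ is totally complex. Let $\alpha$ be the positive root and $U$ its root group. Suppose that $(\alpha^\vee)^\sharp(x)$ acts on $j_U(\pi)$ by $|x|^{2rt}$, where $1/r'<t<1$. Then $\pi_U=0$.
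\end{lemma}
\begin{proof}
Let $F$ be $p$-adic; the global case is proved in Section~\ref{sub:globalSL2}. A central subgroup of finite index in the covering torus acts on $j_U(\pi)$ by a character. So if $\pi_U\neq0$, it has an irreducible quotient, and $\pi$ maps nontrivially to a principal series of real exponent $t$. The image does not have the exponent $-t$, so the principal series is reducible. By (R2) this forces $t=1/r'$.
\end{proof}

\begin{proposition}\label{prop:tail}
Let $N<2r$, and let $\pi$ be a module of exceptional type for $Spin(V_N)$ which supports no class with a part greater than $r$. Then $\pi$ supports $\Orb_{N,r}$.
\end{proposition}
\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Let $E$ be an isotropic line. The module $\pi_{U_E(V_N)}$ for $Spin(V_{N-2})$ satisfies the same hypotheses, so it supports an element $f$ of type $\Orb_{N-2,r}$.

If $N\leq r_0$, then $\Orb_{N,r}$ is the regular class and we apply Lemma~\ref{lem:plane}. If $N=r_0+2$, then $f$ already has type $(r_0,1,1)=\Orb_{N,r}$ in $\mathfrak{so}(V_N)$, and $\pi$ supports it by (W1).

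Let $r_0+2<N<2r_0+1$. Then $r\geq5$, and $\Orb_{N-2,r}=(r_0,k,1)$ with $k=N-r_0-3$ odd and $1\leq k\leq r_0-4$. Let $B$ be the orthogonal sum of blocks of $f$ of sizes $r_0$ and $k$. Its complement $W$ in $V_N$ is an isotropic space of dimension $3$ containing $E$. By assumption, $\pi$ does not support $(r_0+2,k,1)$. Suppose it does not support $(r_0,k+2,1)=\Orb_{N,r}$ either.

Then Lemma~\ref{lem:tower} applies with $d=2$. It shows that the module $\pi_{h,f}$ for $Spin(W)\cong SL_2$ has a nonzero Jacquet module. On its normalized version, $(\alpha^\vee)^\sharp(x)$ acts by $|x|^{2rt}$ with
\[
t=2(1-\nu_1(N))=1-\frac{k+1}{r}.
\]
We have $1>t\geq(r-r_0+3)/r>1/r'$. A number field containing $\mu_r$ is totally complex, because $r\geq5$. This contradicts Lemma~\ref{lem:rankone}.

The only remaining case is $N=2r_0+1$, with $r$ even. Here $\Orb_{N,r}=(r_0,r_0,1)$ is the regular class of the Levi subgroup with derived group $SL_{r_0}$. The Jacquet module of $\pi$ for this subgroup is generic by Lemma~\ref{lem:SL}, and we conclude by (W1).
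\end{proof}

\begin{proposition}\label{prop:nonvanishing}
For any odd $N$, a module $\pi$ of exceptional type for $Spin(V_N)$ which supports no class with a part greater than $r$ supports $\Orb_{N,r}$.
\end{proposition}
\begin{proof}
Write $N=2rA+N'$ with $0<N'<2r$. Let $MU$ be the standard parabolic subgroup in which the derived group of $M$ is $SL_r^A\times Spin(V_{N'})$. The factors commute in the cover. By (W1) it suffices to show that $\pi_U$ supports an element which is regular in each factor $SL_r$ and of type $\Orb_{N',r}$ in the last factor. Such an element has type $\Orb_{N,r}$.

First take the Jacquet module of $\pi_U$ along the maximal unipotent subgroup of $SL_r^A$. By Proposition~\ref{prop:tail}, it supports some $f_0$ of type $\Orb_{N',r}$. Taking coefficients on different factors commutes. Hence the module $(\pi_U)_{h_0,f_0}$ for $SL_r^A$ has a nonzero Jacquet module along the maximal unipotent subgroup. It inherits \eqref{eq:type}, so it is of exceptional type. We now treat the factors $SL_r$ one at a time in the same way, using Lemma~\ref{lem:SL} in place of Proposition~\ref{prop:tail}.
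\end{proof}

The second part of Theorem~\ref{thm:local} follows from the first part and Proposition~\ref{prop:nonvanishing}.

\section{Global theory}
Let $F$ be a number field.

\subsection{Automorphic functions with a single exponent}\label{sub:globalSL2}
We prove the global case of Lemma~\ref{lem:rankone}. For Eisenstein series and the spectral decomposition on covers we refer to \cite{MW2}.

\begin{proof}[Proof of Lemma~\ref{lem:rankone}]
Suppose that $\varphi\in\pi$ has a nonzero constant term $\Phi$. Projecting onto a type of a maximal compact subgroup, we may assume that $\varphi$ is finite under this subgroup. The ad\`elic torus is profinite modulo its rational points and the $2r$-th powers. Hence $\Phi$ is a finite sum of vectors in principal series of real exponent $t$. For each of them, $\cover{\alpha}^\vee(x^{r'})$ acts on the inducing representation by $|x|^{r't}\omega(x)$, with $\omega$ a Hecke character of finite order. At every infinite place the inducing character is $|\cdot|^t$.

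Let $\mathcal M$ be the standard intertwining operator on these principal series. Its unramified factors multiply to $L^S(r't,\omega)/L^S(r't+1,\omega)$, which is finite and nonzero because $r't>1$. The local operators are holomorphic and nonzero because $t>0$. Moreover, every local principal series is irreducible. At a finite place this follows from (R2), and at a complex place it holds because $0<t<1$. Thus $\mathcal M$ is holomorphic and injective. In particular, the Eisenstein series $E(\Phi)$ is holomorphic at our point, and its constant term is $\Phi+\mathcal M\Phi$.

The function $\varphi-E(\Phi)$ has uniform moderate growth. Its constant term is $-\mathcal M\Phi$, which has the negative exponent $-t$. So this function and its derivatives are square-integrable. Let $\varphi_1$ be its projection to the orthogonal complement of the cusp forms. It has the same constant term.

An element $D$ of the center of the enveloping algebra acts on $\mathcal M\Phi$ by a scalar $\lambda(D)$. The function $(D-\lambda(D))\varphi_1$ is both cuspidal and orthogonal to the cusp forms, so it is zero. Hence $\varphi_1$ is a square-integrable automorphic form orthogonal to the cusp forms. It is therefore a sum of residues of Eisenstein series.

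By the Gindikin--Karpelevich formula, the poles with positive real exponent occur only at the exponent $1/r'$. So the constant terms of the residues have exponent $-1/r'$. Since $t\neq1/r'$, we get $\mathcal M\Phi=0$. This contradicts the injectivity of $\mathcal M$.
\end{proof}

\subsection{Fourier coefficients of exceptional representations}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that a Fourier coefficient attached to $\Orb$ and a generic character is nonzero on $\Theta$. At any finite place $v$, it gives a nonzero functional on the corresponding twisted Jacquet module of $\Theta_v$. By Theorem~\ref{thm:local}, $\Orb\leq\Orb_{2n+1,r}$. This proves the first part.

The restrictions of the forms in $\Theta$ to $\cover{Spin}(V_{2n+1})(\A)$ form a module of exceptional type, by Section~\ref{sub:exceptional}. By the first part, this module supports no class with a part greater than $r$. Lemma~\ref{lem:rankone} is now proved over number fields, so Proposition~\ref{prop:nonvanishing} applies. It shows that $\Theta$ supports $\Orb_{2n+1,r}$.
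\end{proof}

\end{document}
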